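\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\STAB}{STAB}

\begin{document}

\title{The stable set polytope of (even hole, pyramid)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Even-hole-free graphs decompose along 2-joins and star cutsets, and the latter are the obstacle to optimization. We remove full star cutsets by a vertex splitting that preserves holes and raises the chromatic number by exactly one. We use it to describe the stable set polytope of graphs with no even hole and no pyramid: the only non-trivial inequalities come from cliques and from explicit liftings of holes. The polytope has the integer decomposition property, so the chromatic number obeys a min--max formula and equals the fractional chromatic number rounded up. We also prove that all $k$-colorings of such a graph are Kempe equivalent, and that its vertex set is the union of two sets inducing chordal graphs. All results hold in a larger class, in which some pyramids are allowed.
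\end{abstract}

\section{Introduction}

A \emph{hole} is a chordless cycle of length at least~4, and a graph is \emph{even-hole-free} if all its holes have odd length. A \emph{pyramid} consists of a triangle $b_1b_2b_3$ and three paths $P_i=a\dots b_i$ that share only $a$, each of length at least~1 and two of them of length at least~2, with no further edges. Holes and pyramids of a graph are always induced subgraphs. A pyramid of $G$ is \emph{cut} if, up to symmetry, $P_3$ is a single edge and the interiors of $P_1$ and $P_2$ lie in different components of $G\sm N[b_3]$. We denote by $\CC$ the class of even-hole-free graphs in which every pyramid is cut. It is closed under taking induced subgraphs, and it contains all (even hole, pyramid)-free graphs.

Let $H$ be a hole of length $2t+1$ in an even-hole-free graph $G$. The \emph{trace} of a vertex $v$ is $R(v)=N[v]\cap V(H)$. We call $v$ a \emph{clone} of $h\in V(H)$ if $R(v)=R(h)$, so $h$ is a clone of itself. We call $v$ \emph{major} if $|R(v)|\ge3$ and $v$ is not a clone. A \emph{lifted hole} is a pair $(H,X)$ such that:
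\begin{itemize}
\item $X$ is a set of clones that contains $V(H)$;
\item any two members of $X$ that are clones of adjacent vertices of $H$ are adjacent.
\end{itemize}
Its \emph{rank} is $t$, and its \emph{coefficients} are
\[
f(v)=\begin{cases}(|R(v)|-1)/2&\text{if $v\in X$ or $v$ is major,}\\ 0&\text{otherwise.}\end{cases}
\]
These are integers. We write $f(W)=\sum_{v\in W}f(v)$. We say that $G$ is \emph{$k$-feasible} if $\omega(G)\le k$ and $f(V(G))\le tk$ for every lifted hole. The main result is the following.

\begin{theorem}\label{t:main}
A graph in $\CC$ is $k$-colorable if and only if it is $k$-feasible.
\end{theorem}

Let $\STAB(G)$ be the convex hull of the incidence vectors of the stable sets of $G$, and let $\chi_f$ be the fractional chromatic number.

\begin{corollary}\label{c:stab}
For $G\in\CC$, $\STAB(G)$ is the set of all $z\ge0$ such that $z(K)\le1$ for every clique $K$ and $\sum_v f(v)z_v\le t$ for every lifted hole. For every integer $k\ge1$, every integer point of $k\cdot\STAB(G)$ is a sum of $k$ incidence vectors of stable sets. In particular $\chi(G)=\lceil\chi_f(G)\rceil$.
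\end{corollary}

Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c~\cite{cckv}, and later da Silva and Vu\v{s}kovi\'c~\cite{dsv}, proved decomposition theorems for even-hole-free graphs. The second one uses only 2-joins and star cutsets. Charbit, Habib, Trotignon and Vu\v{s}kovi\'c~\cite{chtv} showed how to find 2-joins efficiently, and 2-joins are well suited to optimization. In even-hole-free graphs with no star cutset, one can find a maximum weight stable set~\cite{tv} and an optimal coloring~\cite{le}. Star cutsets are much harder to use. Chudnovsky, Thomass\'e, Trotignon and Vu\v{s}kovi\'c~\cite{cttv} found maximum weight stable sets in (even hole, pyramid)-free graphs by counting minimal separators, which gives neither the facets of the polytope nor the chromatic number.

Exact results were known for two subclasses. A \emph{cap} is a hole together with a vertex whose trace is an edge, and every pyramid contains one. For (cap, even hole)-free graphs, Conforti, Gerards and Pashkovich~\cite{cgp} gave a compact extended formulation of $\STAB(G)$, and Cameron, da Silva, Huang and Vu\v{s}kovi\'c~\cite{cdhv} gave a coloring algorithm. The closest earlier result is that of Maffray, Penev and Vu\v{s}kovi\'c~\cite{mpv}: the chromatic number of a \emph{ring} is the largest chromatic number of a clique blow-up of a hole that it contains. Odd rings belong to $\CC$ and have no major vertices, and for them Theorem~\ref{t:main} reduces to this statement.

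For perfect graphs, clique inequalities describe $\STAB(G)$~\cite{ch75} and integer decomposition holds. Corollary~\ref{c:stab} is an analogue for a class with odd holes. Lifting hole inequalities goes back to Padberg~\cite{padberg}. The coefficients usually depend on the order of lifting, but in $\CC$ all major vertices can be lifted at once. Integer decomposition does not follow from a simple linear description: it can fail even when cliques and odd holes describe the polytope, see~\cite{bench}.

In Section~\ref{s:split} we define the splitting operation. It is inspired by the gluing of color classes in Chv\'atal's star cutset lemma~\cite{ch85}, and it applies to all even-hole-free graphs. In Sections~\ref{s:holes} and~\ref{s:interval} we show that, once no splitting is possible in a graph of $\CC$, the non-neighbors of a vertex of maximum degree have an interval model made of two laminar families. In Section~\ref{s:class} we choose a color class greedily in this model and prove Theorem~\ref{t:main}. Removing one well-chosen class is also the strategy of~\cite{mpv}. Our rerouting argument was suggested by the theorems of Lins~\cite{lins} and of Okamura and Seymour~\cite{os} on disjoint paths, although we use neither.

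The same structure gives two more theorems, proved in Section~\ref{s:more}. A \emph{Kempe change} exchanges two colors on one component of the subgraph induced by these two colors. Two $k$-colorings are \emph{Kempe equivalent} if a sequence of such changes turns one into the other.

\begin{theorem}\label{t:kempe}
For every $G\in\CC$ and every $k$, all $k$-colorings of $G$ are Kempe equivalent.
\end{theorem}

\begin{theorem}\label{t:chordal}
The vertex set of every graph in $\CC$ is the union of two sets that induce chordal graphs.
\end{theorem}

Sivaraman conjectured the last statement for all even-hole-free graphs. Abrishami, Berger, Chudnovsky and Zerbib~\cite{abcz} proved it for those with no sector wheel, a class incomparable with $\CC$.

Our theorems do not cover all even-hole-free graphs, and Theorem~\ref{t:main} is false without a hypothesis on pyramids. An example is given in Section~\ref{s:cons}, together with the consequences of our results.

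\section{Splitting a vertex}\label{s:split}

We identify induced subgraphs with their vertex sets. A vertex $v$ \emph{dominates} $u$ if $N[u]\subseteq N[v]$, and it is \emph{universal} if $N[v]=V(G)$. We use the following standard facts about even-hole-free graphs.
\begin{itemize}
\item The common neighbors of two non-adjacent vertices form a clique.
\item There is no theta and no prism, that is, no induced subgraph made of three disjoint paths joining two non-adjacent vertices or two disjoint triangles.
\item A trace on a hole is a clique or has odd size.
\end{itemize}

A \emph{gap} of $y$ is a component of $G\sm N[y]$. Suppose that $y$ has at least two gaps, and partition $V(G)\sm N[y]$ into non-empty sets $A$ and $B$ with no edge between them. To \emph{split} $y$ is to replace it by two adjacent vertices $y_A$ and $y_B$, where the non-neighbors of $y_A$ are exactly the vertices of $A$, and those of $y_B$ are exactly the vertices of $B$. This changes neither the number of non-edges nor the number of universal vertices.

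\begin{lemma}\label{l:split}
Let $G'$ be obtained from an even-hole-free graph $G$ by splitting $y$.
\begin{enumerate}[(i)]
\item Renaming $y_A$ and $y_B$ as $y$ is a bijection from the holes of $G'$ to the holes of $G$. If $G\in\CC$, then $G'\in\CC$.
\item There is a rank-preserving bijection between the lifted holes of $G$ and those of $G'$. The coefficients $f$ and $f'$ agree on $V(G)\sm\{y\}$, and $f'(y_A)+f'(y_B)=f(y)+t$.
\item $\omega(G')\le\omega(G)+1$, and $G'$ is $(k+1)$-colorable if and only if $G$ is $k$-colorable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a hole through the edge $y_Ay_B$, the other neighbors of $y_A$ and $y_B$ lie in $B$ and in $A$. They are non-adjacent, so the hole has a fifth vertex. This vertex is adjacent to neither $y_A$ nor $y_B$, which is impossible.

Let $\Sigma$ be a hole or a pyramid of $G'$. Every edge of $\Sigma$ lies in a hole, so $\Sigma$ contains at most one of $y_A,y_B$. If it contains $y_A$, then every neighbor of $y_A$ in $\Sigma$ has a neighbor in $\Sigma\sm N[y_A]\subseteq A$, so $\Sigma$ misses $B$. Hence renaming turns $\Sigma$ into a hole or a pyramid of $G$. Conversely, if $H$ is a hole through $y$, then the path $H\sm N[y]$ lies in $A$ or in $B$, and $H$ comes from exactly one hole of $G'$.

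Now let $G\in\CC$ and let $\Sigma$ be a pyramid of $G'$. Its image is cut: the interiors of $P_1$ and $P_2$ lie in distinct gaps $D_1,D_2$ of $b_3$. If $b_3\in N[y]$, they are clearly still separated in $G'$. So suppose $b_3\in A$, and, by symmetry, $y\notin D_1$. Then $D_1$ is disjoint from $N[y]$, so it lies in $A$ or in $B$. It does not lie in $B$, because the non-adjacent vertices $a,b_1$ would then be common neighbors of $y$ and $b_3$. So $D_1\subseteq A$, and $D_1$ is still a gap of $b_3$ in $G'$. Thus $\Sigma$ is cut.

(ii) Let $H$ and $H'$ be corresponding holes. Suppose first that $H$ misses $B$. Then $y_B$ is complete to $H'$, so it has coefficient $t$. A vertex of $B$ is adjacent to at most two vertices of $N[y]\cap H$, and to at most one if $y\in H$. So it has at most two neighbors in $H$ and at most two in $H'$. All other traces and adjacencies are unchanged when $y$ is renamed $y_A$, and the claim follows. The case where $H$ misses $A$ is symmetric.

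If $H$ meets both $A$ and $B$, then $y\notin H$ and the trace of $y$ is disconnected. So $y,y_A,y_B$ are all major, and $|R(y_A)|+|R(y_B)|=|R(y)|+2t+1$. No other trace changes.

(iii) A clique containing both $y_A$ and $y_B$ otherwise lies in $N(y)$, which gives the first claim. For the second, replace the color class $I$ of $y$ by $\{y_A\}\cup(I\cap A)$ and $\{y_B\}\cup(I\cap B)$. Conversely, merge the classes of $y_A$ and $y_B$.
\end{proof}

One graph is \emph{simpler} than another if its triple
\[
(\text{number of non-edges},\ \text{number of universal vertices},\ -\text{number of vertices})
\]
is lexicographically smaller. The first two entries bound the number of vertices, so this order is well-founded. Splitting a vertex or deleting one makes a graph simpler.

\section{Attaching vertices to a hole}\label{s:holes}

A graph is \emph{tame} if it is in $\CC$ and every vertex has at most one gap. A tame graph has no pyramid, since none can be cut. We need one external result. Chudnovsky and Seymour~\cite[3.2]{cs} derive it from~\cite{achrs}.

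\begin{theorem}[\cite{cs}]\label{t:wheel}
Let $H$ be a hole of an even-hole-free graph, and let $v\notin V(H)$ have at most one gap. Then $v$ is complete or anticomplete to $H$, or its neighbors in $H$ induce a path, or it has exactly three neighbors in $H$ and two of them are adjacent.
\end{theorem}

In a tame graph every trace is therefore empty, a path, or the whole hole, because the remaining outcome is a pyramid. When $R(v)$ is a path on at least three vertices, we denote by $H_v$ the hole obtained from $H$ by replacing the interior of $R(v)$ by $v$. In the next three lemmas, $G$ is tame.

\begin{lemma}\label{l:triple}
No vertex $v$ has three pairwise non-adjacent neighbors that each have a neighbor outside $N[v]$.
\end{lemma}

\begin{proof}
Suppose $x_1,x_2,x_3$ are such neighbors. Let $D$ be a minimal connected subset of the gap of $v$ that contains a neighbor of each. An induced path through $D$ between two of the $x_i$ forms a hole with $v$. Since traces are connected, it contains no neighbor of the third.

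Let $P$ be such a path from $x_1$ to $x_2$. Let $Q$ be a shortest path from $x_3$, through $D$, to a vertex $r$ with a neighbor in the interior of $P$. By minimality, $D=(P\cup Q)\sm\{x_1,x_2,x_3\}$. If $x_1$ has a neighbor in $Q$, then by minimality $x_2$ has none. So an induced path from $x_2$ to $x_3$ through $D$ contains $Q$, a contradiction. Hence neither $x_1$ nor $x_2$ has a neighbor in $Q$. Now $P\cup Q\cup\{v\}$ is a pyramid if $r$ has exactly two neighbors in $P$, and it contains a theta otherwise.
\end{proof}

\begin{lemma}\label{l:dom}
If $z$ has at most two vertices in its trace on a hole $H$, then $z$ is dominated by a vertex of larger degree. If $R(z)\ne\emptyset$, this vertex can be chosen in $R(z)$.
\end{lemma}

\begin{proof}
Every dominating vertex found below has a neighbor in $H\sm R(z)$, so it has larger degree than $z$. If $R(z)=\{u\}$, apply Lemma~\ref{l:triple} to $u$, with $z$ and the two neighbors of $u$ in $H$.

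Suppose that $R(z)=\{u,w\}$ and that neither vertex dominates $z$. Write $H=uwh_1\dots h_nu$, with $n\ge3$ odd. Let $P=p_1\dots p_s$ be a shortest path in the gap of $u$ such that $p_1$ is adjacent to $z$ and $p_s$ has a neighbor among $h_1,\dots,h_n$. Let $h_j$ be the last such neighbor. Then $H_1=uzp_1\dots p_sh_j\dots h_nu$ is a hole, so $s+j$ is odd.

We claim that $w$ is complete to $P$. Its trace on $H_1$ is a path containing $u$ and $z$ but not $h_n$, so the claim holds if $j=1$. Otherwise the trace is $uzp_1\dots p_i$ for some $i\ge0$. If $i=0$, then $H\cup P\cup\{z\}$ contains a pyramid or a prism. If $0<i<s$, then the neighbors $u,p_i,h_1$ of $w$ contradict Lemma~\ref{l:triple}. This proves the claim. Consequently $p_s$ is adjacent to $h_1,\dots,h_j$. Also, if $j>1$, then $w$ has $s+2$ neighbors in $H_1$, so $s$ is odd.

Symmetrically, there is a path $P'=p'_1\dots p'_{s'}$ in the gap of $w$ that is complete to $u$. The neighbors of $p'_{s'}$ among the $h_i$ are $h_{j'},\dots,h_n$, the sum $s'+j'$ is odd, and $s'$ is odd if $j'<n$. An edge between $P$ and $P'$ would form a 4-hole with $u$ and $w$, so there is none. If $j\le j'$, then $z$, $P$, $h_j\dots h_{j'}$ and $P'$ form a hole of length $s+s'+j'-j+2$. If $j>j'$, then $z$, $P$, $h_{j'}$ and $P'$ form a hole of length $s+s'+2$. In both cases the length is even, a contradiction.

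Finally suppose $R(z)=\emptyset$, and let $D$ be the component of $G\sm N[H]$ containing $z$. Pick $u\in H$. The gap of $u$ contains $D$ and meets $H$, so some $v\in N(D)$ is not adjacent to $u$. No vertex of $H$ dominates $v$, so $|R(v)|\ge3$ by the previous cases. A neighbor of $v$ in $D$ has trace $\{v\}$ on $H_v$, so $v$ dominates it. As $D$ is connected, $v$ dominates every vertex of $D$.
\end{proof}

\begin{lemma}\label{l:overlap}
Let $v$ be major for a hole $H$, and let $v'\ne v$ satisfy $|R(v')|\ge3$. If $R(v)$ and $R(v')$ share an edge, then $v$ and $v'$ are adjacent.
\end{lemma}

\begin{proof}
Suppose not. Then $v'\notin H$, and the two traces meet in a clique, hence in exactly one edge $hh'$. So we may write them as paths $R(v)=c\dots hh'$ and $R(v')=hh'\dots c'$. Since $|R(v)|\ge5$, $c$ is not adjacent to $h$. Replacing the subpath $vh'\dots c'$ of $H_v$ by $vhv'c'$ gives a hole of length $|H_v|-|R(v')|+4$, which is even.
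\end{proof}

A \emph{necklace} of rank $t\ge1$ is a cyclic sequence of sets $Y_0,\dots,Y_{2t}$ in which any two consecutive sets are disjoint and their union is a clique. Its \emph{weight} is $\sum_j|Y_j|$. Let $\mu(v)$ be the number of its sets that contain $v$. A stable set $I$ meets each $Y_j$ at most once and never meets two consecutive sets, so $\mu(I)\le t$. Hence a necklace in a $k$-colorable graph has weight at most $tk$.

In a tame graph, every lifted hole $(H,X)$ with $H=h_0\dots h_{2t}h_0$ gives a necklace with $\mu=f$. If $f(v)>0$, write $R(v)=h_i\dots h_{i+2f(v)}$, with indices modulo $2t+1$, and put $v$ in $Y_{i+1},Y_{i+3},\dots,Y_{i+2f(v)-1}$. When $v$ is complete to $H$, any $i$ may be used. The trace of each vertex of $Y_j\cup Y_{j+1}$ contains $h_jh_{j+1}$. So this set is a clique, by Lemma~\ref{l:overlap} and the definition of $X$. There is a converse.

\begin{lemma}\label{l:neck}
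Let $Y_0,\dots,Y_{2t}$ be a necklace in an even-hole-free graph, and let $H=h_0\dots h_{2t}h_0$ be a hole with $h_j\in Y_j$ for all $j$. Let $X$ be the set of clones in $\bigcup_jY_j$. Then $(H,X)$ is a lifted hole, and $f\ge\mu$.
\end{lemma}

\begin{proof}
Two non-adjacent members of $X$ that are clones of adjacent vertices would form a stable set with $t-1$ vertices of $H$. This contradicts $\mu(I)\le t$, so $(H,X)$ is a lifted hole. Adding $v$ to a maximum stable set of $H\sm R(v)$ shows that $\mu(v)\le t-\alpha(H\sm R(v))$. The right-hand side is $0$ if $|R(v)|\le2$. Otherwise it is at most $(|R(v)|-1)/2$.
\end{proof}

\begin{lemma}\label{l:valid}
If $G\in\CC$, then $f(I)\le t$ for every lifted hole and every stable set $I$. In particular, if $G$ is $k$-colorable, then it is $k$-feasible.
\end{lemma}

\begin{proof}
If $G$ is tame, use the necklace above. Otherwise split a vertex $y$ and use induction. If $y\notin I$, then $f(I)=f'(I)\le t$. If $y\in I$, then by Lemma~\ref{l:split},
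\[
f(I)+t=f'(\{y_A\}\cup(I\cap A))+f'(\{y_B\}\cup(I\cap B))\le2t.\qedhere
\]
\end{proof}

\section{Finding an interval model}\label{s:interval}

In this section and the next, until the proof of Theorem~\ref{t:main}, $G$ is a non-empty tame graph with no universal vertex. We fix a vertex $x$ of maximum degree, with gap $C$, and we assume that no vertex of $C$ is simplicial in $G$. Put $S=N(C)\subseteq N(x)$ and $F=G[C\cup S]$. By Lemma~\ref{l:dom}, the trace of $x$ on every hole has at least three vertices.

\begin{lemma}\label{l:chordal}
The graph $F$ is chordal.
\end{lemma}

\begin{proof}
The neighbors in $S$ of a vertex of $C$ form a clique. Suppose first that some hole $H$ of $F$ meets $C$, and choose it with $|H\cap S|$ minimum. Then $H\cap S$ is a path $s_1\dots s_p$ with $p\ge3$, and $P=H\cap C$ is a path. Let $Q$ be a shortest path in $C$ from $P$ to a vertex $r$ with a neighbor in $\{s_2,\dots,s_{p-1}\}$. By symmetry, $r$ is not adjacent to $s_1$. Let $i<p$ be the least index such that $rs_i$ is an edge. An induced path from $r$ to $s_1$ through $P\cup Q$ forms a hole with $s_1\dots s_i$, contrary to the choice of $H$.

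Suppose now that $H\subseteq S$ is a hole. Take non-adjacent $h,h'\in H$ and an induced path $hd_1\dots d_qh'$ through $C$. Some neighbor $g$ of $h$ in $H$ is not adjacent to $d_1$. Let $P$ be the path from $g$ to $h'$ in $H\sm h$. An induced path from $g$ to $d_1$ in $P\cup\{d_1,\dots,d_q\}$ forms with $h$ a hole of $F$ that meets $C$, a contradiction.
\end{proof}

Consider a clique tree of $F$~\cite{gavril}. It has at least two nodes, since no vertex of $C$ is simplicial. Each leaf contains a vertex that lies in no other maximal clique. These vertices are in $S$ and are pairwise non-adjacent. By Lemma~\ref{l:triple}, the tree is a path $Q_1,\dots,Q_m$ and $S\subseteq Q_1\cup Q_m$.

For $v\in F$, let $l(v)$ and $r(v)$ be the first and last indices of cliques containing $v$, except that $l(v)=0$ if $v\in S\cap Q_1$ and $r(v)=m+1$ if $v\in S\cap Q_m$. Put $I(v)=[l(v),r(v)]$. Then $l(v)<r(v)$, and two vertices of $F$ are adjacent exactly when their intervals meet. Moreover, $v\in C$ exactly when $I(v)\subseteq[1,m]$.

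Every $i\in\{1,\dots,m\}$ is a left end of some interval and a right end of another. This follows from the maximality of the cliques, together with the fact that the simplicial vertices in $Q_1$ and $Q_m$ have neighbors in $C$. It follows that
\[
\text{if $u,v\in F$ and $v$ dominates $u$, then $I(u)\subseteq I(v)$.}\tag{$*$}
\]
Indeed, if $r(u)\le m$, then $v$ meets an interval that starts at $r(u)$. If $r(u)=m+1$, then $N[v]$ contains $x$ and the simplicial vertices of $Q_m$, so $r(v)=m+1$. Left ends are symmetric.

Let $U$ be the set of vertices with interval $[0,m+1]$. Two vertices $u,v$ \emph{cross} if, in some order, $l(u)<l(v)\le r(u)<r(v)$.

\begin{lemma}\label{l:types}
Each vertex of $F\sm U$ can be given a \emph{type}, $0$ or $1$, so that:
\begin{itemize}
\item vertices with the same left end, or with the same right end, have the same type;
\item left end $0$ implies type $0$, and right end $m+1$ implies type $1$;
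\item crossing vertices have different types.
\end{itemize}
\end{lemma}

\begin{proof}
For each $i\in\{1,\dots,m\}$, fix a vertex $e(i)$ with right end $i$. Starting from $i$, take $e(i)$, then $e(l(e(i)))$, and so on, until a vertex with left end $0$ is reached. Let $L_i$ be the resulting induced path, and put $L_0=\emptyset$. Symmetrically, define paths $M_i$ going to the right, with $M_{m+1}=\emptyset$.

For $v\in F\sm U$, the concatenation of $L_{l(v)}$, $v$ and $M_{r(v)}$ is an induced path with both ends in $S$ and interior in $C$. It forms a hole or a triangle with $x$, so $|L_{l(v)}|+|M_{r(v)}|$ is odd. Let the type of $v$ be $|L_{l(v)}|\bmod2$. The first two items follow. If $u$ and $v$ cross with $l(u)<l(v)$, the same argument for $L_{l(u)},u,v,M_{r(v)}$ shows that $|L_{l(u)}|+|M_{r(v)}|$ is even. This gives the third item.
\end{proof}

So two intervals of the same type are disjoint or nested. For $v\in F\sm U$, let $D(v)$ be the set of vertices that have the type of $v$ and whose interval contains $I(v)$.

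\begin{lemma}\label{l:holeshape}
A hole $H$ that meets $C$ can be written $h_0\dots h_{2t}h_0$ so that the following hold for some odd $p$ with $3\le p\le2t-1$.
\begin{enumerate}[(i)]
\item $H\cap C=\{h_1,\dots,h_{p-1}\}$, $l(h_0)=0$ and $r(h_p)=m+1$. For $j\le p-2$ we have $r(h_j)<l(h_{j+2})$. For $j\le p$, the type of $h_j$ is $j\bmod2$.
\item For $j\le p$, a clone of $h_j$ has the type of $h_j$, and it is in $C$ if and only if $h_j$ is.
\item Let $v\notin U$ be major and not complete to $H$. If $j\le p$ and $h_j$ lies in the path $R(v)$ at odd distance from its ends, then $v\in D(h_j)$.
\item If $v\in D(h_0)$ and $r(v)>r(h_0)$, then $v$ is adjacent to $h_{2t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The trace of $x$ is a path on an odd number of vertices, at least three. Call its ends $h_0$ and $h_p$. They are non-adjacent vertices of $S$, so neither is in $U$, and we may assume that $l(h_0)=0$ and $r(h_p)=m+1$. Since the path $h_0\dots h_p$ is induced, it runs from left to right and consecutive vertices cross.

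(ii) Apply (i) to the hole in which the clone replaces $h_j$. This hole also has an even number of vertices in $C$, and it keeps $h_0$ or $h_p$.

(iii) The vertex $v$ has a neighbor in $C$, so $v\in F$. Let $h$ be an interior vertex of $R(v)$. As $|R(v)|\ge5$, the trace of $h$ on $H_v$ consists of $v$ and at most one vertex of $H$. No other vertex of $H$ dominates $h$, so $v$ dominates $h$ by Lemma~\ref{l:dom}. In particular $I(h_j)\subseteq I(v)$ by $(*)$.

Since $v\notin U$, we may assume by symmetry that $r(v)\le m$. Let $h_i$ be the last neighbor of $v$ in $h_0\dots h_p$. Then $i>j$ and $v$ crosses $h_i$. So $v$ does not dominate $h_i$, and $h_i$ is an end of $R(v)$. Hence $i-j$ is odd, and $v$ has the type of $h_j$.

(iv) The vertex $v$ is in $S$, has type $0$, and is adjacent to $h_0$ and $h_1$. Suppose that it is not adjacent to $h_{2t}$, so that $R(v)$ starts with $h_0h_1$. By $(*)$, neither $h_0$ nor $h_1$ dominates $v$, so $|R(v)|\ge3$ by Lemma~\ref{l:dom}. If $v$ is a clone of $h_1$, this contradicts (ii). If $v$ is major, then $v\in D(h_1)$ by (iii), again a contradiction.
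\end{proof}

\section{Choosing a color class}\label{s:class}

Fix $k\ge\omega(G)$. We build a set $T$ as follows. Start with $T=\{x\}$. For $i=1,\dots,m$ in turn, if $T\cap Q_i=\emptyset$, consider the vertices with left end $i$, which all have the same type.
\begin{itemize}
\item If their type is $0$, add to $T$ one of them with a longest interval.
\item If their type is $1$ and $|Q_i|=k$, add to $T$ one of them with a shortest interval.
\end{itemize}
The intervals of the vertices of $T\sm\{x\}$ are pairwise disjoint. The set $T$ meets every clique of size $k$, because such a clique either is some $Q_i$, or lies in $N[x]$ and then contains $x$.

Two more properties follow directly from the rules and Lemma~\ref{l:types}.
\begin{itemize}
\item[(A)] If $v$ has type $0$, $l(v)\ge1$ and $D(v)\cap T=\emptyset$, then some $s\in T$ of type $1$ satisfies $l(s)<l(v)\le r(s)$.
\item[(B)] Let $s\in T$ have type $1$, and let $\beta(s)$ be a vertex with right end $l(s)$ and a shortest interval. Then $\beta(s)$ has type $0$ and $D(\beta(s))\cap T=\emptyset$. The clique $Q_{l(s)}$ has size $k$ and is the disjoint union of $U$, $D(s)$ and $D(\beta(s))$.
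\end{itemize}
Starting from any $s_1\in T$ of type $1$, we can therefore build a \emph{chain} $s_1,\beta_1,s_2,\beta_2,\dots,s_q,\beta_q$. Here $\beta_i=\beta(s_i)$, the vertex $s_{i+1}$ is obtained by applying (A) to $\beta_i$, and $l(\beta_q)=0$. The chain is an induced path running from right to left, since
\[
l(s_{i+1})<l(\beta_i)\le r(s_{i+1})<l(s_i)=r(\beta_i).
\]

\begin{lemma}\label{l:main}
Suppose that $G$ is $k$-feasible and that all its proper induced subgraphs are $k$-colorable. Then $T$ is stable and $G\sm T$ is $(k-1)$-feasible.
\end{lemma}

\begin{proof}
If $T$ is not stable, it contains a vertex $s_1$ with $r(s_1)=m+1$. The chain from $s_1$ gives the necklace
\[
\{x\},\ D(\beta_q)\cup U,\ D(s_q),\ \dots,\ D(\beta_1)\cup U,\ D(s_1),
\]
of rank $q$ and weight $qk+1$. If $q=1$, its union is a clique of size $k+1$. Otherwise $x$ and the chain form a hole, and Lemma~\ref{l:neck} contradicts $k$-feasibility. So $T$ is stable, and $T\cap S=\emptyset$.

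We know that $\omega(G\sm T)\le k-1$. Suppose that a lifted hole $(H,X)$ of $G\sm T$ satisfies $f(V(G)\sm T)>t(k-1)$. If $H$ misses $C$, then $f(x)=t$ in $G$, so $f(V(G))>tk$, a contradiction. So $H$ meets $C$, and we use the notation of Lemma~\ref{l:holeshape}. Choose $(H,X)$ so that the total length of $I(h_0),\dots,I(h_p)$ is minimum.

Let $Y_0,\dots,Y_{2t}$ be the necklace of $(H,X)$, with the vertices of $T$ removed. A vertex $v$ complete to $H$ lies in $S$, since it is adjacent to $h_0$, $h_p$ and $h_1$. We put it in $Y_0,Y_2,\dots,Y_{2t-2}$ if $l(v)=0$, and in $Y_1,Y_3,\dots,Y_{2t-1}$ otherwise. Every vertex of $U$ is major, and its trace contains $h_0\dots h_p$. So $U$ has a partition $(U_0,U_1)$ such that $Y_j\cap U=U_{j\bmod2}$ for $0\le j\le p$.

\medskip\noindent(1) \emph{For $0\le j\le p$ we have $Y_j\sm U\subseteq D(h_j)$.}

\smallskip
Let $v\in Y_j\sm U$. If $v$ is a clone of $h_j$, then it has the type of $h_j$, so their intervals are nested. If $I(v)$ were shorter, Lemma~\ref{l:neck} applied in $G\sm T$ to the hole $H_v$ would contradict the choice of $(H,X)$. If $v$ is complete to $H$, then we have placed it according to its type. Its interval contains $0$ or $m+1$ and meets both $I(h_0)$ and $I(h_p)$, so it contains $I(h_j)$. The remaining case is Lemma~\ref{l:holeshape}(iii). This proves~(1).

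\medskip\noindent(2) \emph{If $v\in D(h_0)$ and $r(v)>r(h_0)$, then $v\notin Y_{2t}$ and $v$ is complete to $Y_{2t}$.}

\smallskip
Suppose $v\in Y_{2t}$. Since $v$ has type $0$ and is adjacent to $h_1$, it is major and not complete to $H$. So $v\in Y_1$, contrary to (1). Next, apply Lemma~\ref{l:holeshape}(iv) to each hole obtained by replacing $h_{2t}$ by a clone. This shows that $v$ is adjacent to all clones of $h_{2t}$. In particular $R(v)$ contains $h_{2t}h_0h_1$, so $v$ is adjacent to the major vertices of $Y_{2t}$ by Lemma~\ref{l:overlap}. This proves~(2).

\medskip
Call the \emph{excess} of a necklace its weight minus $k$ times its rank. Our necklace has excess greater than $-t$. We shall modify it inside $G$ so that the excess increases by at least $t$.

First add $x$ to $Y_{p+1},Y_{p+3},\dots,Y_{2t}$. This is allowed: $Y_0\cup Y_p\subseteq S$ by (1), and for $j>p$ each vertex of $Y_j$ shares the non-adjacent neighbors $h_{j-1},h_{j+1}$ with $x$. The gain is $t-(p-1)/2$.

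Group $Y_0,\dots,Y_p$ into the $(p+1)/2$ \emph{pairs} $(Y_j,Y_{j+1})$ with $j$ even. Each pair holds at most $k-1$ vertices. It remains to gain one unit for every pair but one.

An index $j\le p$ is \emph{covered} if $D(h_j)$ meets $T$. The index $0$ is not covered, and no two consecutive indices are. Cut the sequence $Y_0,\dots,Y_p$ into \emph{blocks}, starting a new block at each uncovered even index. In the last block, add a vertex of $D(h_j)\cap T$ to $Y_j$ for each covered even $j$. This gains one unit for every pair of the block but the first.

Consider any other block $Y_a,\dots,Y_{b-1}$, made of $c$ pairs. If $b-1$ is covered, then $b-2$ is not, so $c=1$. We then gain one unit by adding a vertex of $D(h_{b-1})\cap T$ to $Y_{b-1}$.

Otherwise no odd index of the block is covered. Apply (A) to $h_b$ to obtain $s_1$. Both $I(s_1)$ and $I(h_{b-1})$ contain $l(h_b)$, so $I(s_1)\subsetneq I(h_{b-1})$. Follow the chain from $s_1$ up to its first member whose left end is at most $r(h_a)$. The right end of that member is greater than $r(h_a)$. There are two cases.

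\smallskip\noindent\emph{Case 1: that member is $s_j$.} Then $I(s_j)$ meets $I(h_{a+1})$, and so $I(s_j)\subsetneq I(h_{a+1})$. Replace the block by
\[
Y_a,\ D(s_j)\cup U_1,\ D(\beta_{j-1})\cup U_0,\ D(s_{j-1})\cup U_1,\ \dots,\ D(\beta_1)\cup U_0,\ D(s_1)\cup U_1 .
\]
By (1), $D(s_j)\cup U_1$ contains $Y_{a+1}\cup\{s_j\}$, so the first pair has grown. By (B), every other new pair holds exactly $k$ vertices. The gain is at least $c$.

\smallskip\noindent\emph{Case 2: that member is $\beta_j$.} Then $I(h_a)\subsetneq I(\beta_j)$. Replace the block by
\[
D(\beta_j)\cup U_0,\ D(s_j)\cup U_1,\ \dots,\ D(\beta_1)\cup U_0,\ D(s_1)\cup U_1 .
\]
Every new pair holds exactly $k$ vertices, so again the gain is at least $c$.

\smallskip
We check that the result is a necklace. Inside a block, consecutive sets are disjoint and their intervals have a common point. At the junction of two blocks, at index $b$, the common point is $l(h_b)$. The set $Y_p$ is unchanged. The first set changes only in Case~2, and then (2) applies, as $D(\beta_j)\subseteq D(h_0)\subseteq S$. So $G$ has a necklace of positive excess.

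Suppose that Case~2 occurs for some block. Then $h_a$ belongs to no set of the new necklace. Indeed, it belonged only to $Y_a$, and each chain vertex $\beta$ that we used, in any block, has its right end outside $I(h_a)$. This is impossible, because $G\sm h_a$ is $k$-colorable.

So only Case~1 occurs. For each replaced block, replace the path $h_{a+1}\dots h_{b-1}$ of $H$ by $s_j\beta_{j-1}\dots\beta_1s_1$. We have $I(s_j)\subseteq I(h_{a+1})$ and $I(s_1)\subseteq I(h_{b-1})$. Together with the choice of $j$, this shows that the new path from $h_0$ to $h_p$ is induced. The new intervals lie in $I(h_1)\cup\dots\cup I(h_{p-1})$, so the new vertices are in $C$ and have no neighbor among $h_{p+1},\dots,h_{2t}$. We obtain a hole with one vertex in each set of the necklace, and Lemma~\ref{l:neck} contradicts the $k$-feasibility of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
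One direction is Lemma~\ref{l:valid}. For the other, let $G\in\CC$ be a simplest graph that, for some $k$, is $k$-feasible but not $k$-colorable. Its proper induced subgraphs are $k$-feasible, hence $k$-colorable. So $G$ has no simplicial vertex. It has no universal vertex $u$: such a vertex has coefficient $t$ in every lifted hole, so $G\sm u$ would be $(k-1)$-feasible. It is tame, since by Lemma~\ref{l:split} a splitting would give a simpler graph that is $(k+1)$-feasible and not $(k+1)$-colorable.

Now Lemma~\ref{l:main} gives a stable set $T$ such that $G\sm T$ is $(k-1)$-feasible, and therefore $(k-1)$-colorable. This is a contradiction.
\end{proof}

\section{Recoloring, and covering by chordal graphs}\label{s:more}

\begin{lemma}\label{l:kempe}
Let $G$ and $x$ be as in Section~\ref{s:interval}, and let $T$ be as in Section~\ref{s:class}. Every $k$-coloring of $G$ is Kempe equivalent to one in which $T$ is a color class.
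\end{lemma}

\begin{proof}
Call the color of $x$ \emph{red}. All other red vertices are in $C$. For $i=1,\dots,m$, suppose that a vertex $v\in F$ with $l(v)<i$ is red if and only if $v\in T$. We extend this to the vertices with $l(v)=i$. If it fails for them, we are in one of two situations.
\begin{enumerate}[(a)]
\item They have type $0$, and the vertex $v$ chosen at step $i$ has a color $\gamma$ other than red.
\item They have type $1$, and one of them, $v\notin T$, is red. Let $\gamma$ be the color of the vertex chosen at step $i$ if $|Q_i|=k$, and a color missing from $Q_i$ otherwise.
\end{enumerate}
Let $Z$ be the component containing $v$ of the subgraph of $F$ colored red and $\gamma$. In both situations, every vertex of $Z\cap Q_i$ has left end $i$ and an interval inside $I(v)$. So all vertices of $Z$ have left end at least $i$.

Suppose that $Z$ meets $S$, and take a shortest path in $Z$ from $v$ to $S$. Its consecutive vertices cross, and its last vertex has type $1$ and color $\gamma$. In (a), the types make its length odd and the colors make it even. In (b) it is the reverse. So $Z\subseteq C$. Exchanging the two colors on $Z$ is then a Kempe change of $G$, and it gives the required extension.
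\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kempe}]
We use induction on the order of Section~\ref{s:split}. Permutations of the colors can be realized by Kempe changes, so we may regard colorings as partitions. In particular a universal vertex can be deleted together with its color.

Let $v$ be simplicial. Every Kempe change of $G\sm v$ extends to $G$, and two colorings that differ only on $v$ differ by one change. So $v$ can be deleted too.

Suppose that a vertex $y$ can be split, giving $G'$. Merging the classes of $y_A$ and $y_B$ maps the $(k+1)$-colorings of $G'$ onto the $k$-colorings of $G$. We check that it preserves equivalence.
\begin{itemize}
\item A change that involves neither of these two classes is a change of $G$.
\item These two classes together induce a connected graph, so a change that involves both does not alter the partition.
\item Suppose that a change involves only one of them, say the class of $y_A$. Changing the component of $y_A$ gives the same partition as changing all the other components. Those lie in $A$, and they are two-colored components of $G$.
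\end{itemize}

So we may assume that $G$ is tame, with no universal or simplicial vertex. Apply Lemma~\ref{l:kempe} to both colorings, and then induction to $G\sm T$ with $k-1$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chordal}]
We label the vertices with $0$ and $1$ so that every hole gets both labels, by induction on the number of vertices. We may assume that $G$ is not complete. Among all gaps of all vertices, let $C$ be a smallest one, say a gap of $x$. If $x$ has other gaps, split it with $A=C$ and rename $x_A$ as $x$.

Splitting never creates a gap with fewer than $|C|$ vertices. So no vertex of $C$ ever has two gaps, because a gap that does not contain $x$ would be a proper subset of $C$. We can therefore reach a tame graph $G^*$ by splitting only neighbors of $x$. Delete its universal vertices. Then $x$ has maximum degree in $G^*$, and the holes of $G$ and of $G^*$ meet $C$ in the same sets.

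If some $c\in C$ is simplicial in $G^*$, then $c$ is in no hole of $G$, and we apply induction to $G\sm c$. Otherwise, label each vertex of $C$ with its type, and apply induction to $G\sm C$. By Lemma~\ref{l:holeshape}(i), every hole that meets $C$ contains vertices of $C$ of both types.
\end{proof}

\section{Consequences}\label{s:cons}

\begin{proof}[Proof of Corollary~\ref{c:stab}]
The inequalities are valid by Lemma~\ref{l:valid}. Let $w\ge0$ be an integer vector such that $w/k$ satisfies them. Let $G^w$ be obtained by substituting a clique of size $w_v$ for each vertex $v$. No hole or pyramid contains two copies of one vertex, so $G^w\in\CC$. A lifted hole of $G^w$ projects to a lifted hole of $G$, with clones going to clones and major vertices to major vertices. So $G^w$ is $k$-feasible, and by Theorem~\ref{t:main}, $w$ is a sum of $k$ incidence vectors of stable sets.

This proves integer decomposition. It also shows that every rational solution of the inequalities lies in $\STAB(G)$. Taking the all-ones vector and $k=\lceil\chi_f(G)\rceil$ gives the last claim.
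\end{proof}

We list some further consequences.
\begin{enumerate}[(i)]
\item For $G\in\CC$ and non-negative integer weights $w$, the weighted chromatic number is the largest of the numbers $w(K)$ and $\lceil\frac1t\sum_vf(v)w_v\rceil$, over all cliques $K$ and all lifted holes.

\item Reed's conjecture $\chi\le\lceil(\Delta+\omega+1)/2\rceil$ holds in $\CC$, because every graph satisfies $\chi_f\le(\Delta+\omega+1)/2$~\cite{mr}.

\item In any even-hole-free graph, a non-trivial facet of the stable set polytope is a clique or lifted hole inequality of the subgraph induced by its support, unless that subgraph has a pyramid that is not cut.

\item The proofs are constructive. To find a $k$-coloring of a graph in $\CC$, repeatedly delete a universal or simplicial vertex, split a vertex, or remove $T$, updating $k$ each time. By Lemmas~\ref{l:split} and~\ref{l:kempe}, this succeeds whenever a $k$-coloring exists. The number of non-edges never increases, and it drops each time a simplicial vertex or $T$ is removed. There are at most twice as many non-universal vertices as non-edges, so the running time is polynomial.
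\end{enumerate}

Some condition on pyramids is necessary. Consider the pyramid with paths $ac_ib_i$, for $i=1,2,3$. It is even-hole-free, and its stable sets satisfy $2z_a+\sum_i(z_{c_i}+z_{b_i})\le3$. Substitute cliques of size $6$ for $a$ and each $b_i$, and of size $12$ for each $c_i$. The resulting graph has clique number $18$, and every lifted hole has rank $2$ and total coefficient at most $42$. So the graph is $21$-feasible, but it needs at least $66/3=22$ colors.

Lemma~\ref{l:split} reduces the coloring of any even-hole-free graph to the case where every vertex has at most one gap. What we have not handled is the pyramids that survive this reduction, which is where 2-joins enter the decomposition. It remains open whether lifted holes, together with inequalities built from pyramids along 2-joins, describe the stable set polytope of every even-hole-free graph.

\end{document}
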